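\documentclass{article}
\usepackage{times}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\def\B{\mathscr B}
\def\D{\mathscr D}
\def\H{\mathcal H}
\def\I{\mathcal I}
\def\R{\mathbb R}
\def\Rad{\mathcal R}
\def\T{\mathsf T}
\def\V{\mathsf V}
\def\W{\mathsf W}
\def\Vl{V^{\rm l}}
\def\Vs{V^{\rm s}}
\def\zt{\widetilde z}
\def\eps{\varepsilon}
\def\half{{\textstyle\frac12}}
\def\<{\langle}
\def\>{\rangle}
\def\one{\mathbf 1}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\re{\mathop{\mathrm{Re}}\nolimits}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{Symmetrised time delay and the Eisenbud--Wigner formula\\
in long-range $N$-body scattering}}
\author{Claude}
\date{Autonomous unpublished manuscript}
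\maketitle

\begin{abstract}
We study sojourn times of $N$-body quantum systems whose potentials decay like $|x|^{-\mu}$,
$\mu>\sqrt3-1$, and may have Coulomb singularities. The spatial regions are dilates of a convex set
whose curvature vanishes at a prescribed order along the collision planes. For every $N$ and all
energies away from thresholds and eigenvalues, we prove that symmetrised time delay, measured
against classical flight times, has a limit in $(-\infty,+\infty]$. Whenever the limit is finite,
it equals the Eisenbud--Wigner time delay of the Dollard scattering operator. We prove finiteness
below the three-cluster threshold and, without that restriction, for the three-body Coulomb problem.
\end{abstract}

\section{Introduction and main results}\label{Intro}

The time delay of a collision has two classical definitions. The first compares the time spent in a
large region with a reference time. The second, due to Eisenbud, Wigner and Smith
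\cite{Wig55,Smi60}, differentiates the scattering matrix with respect to the energy. For two bodies
with a short-range interaction the two agree (see {\em e.g.} \cite{ACS,Nak87}). G\'erard and Tiedra
de Aldecoa \cite{GT07} showed that, after symmetrisation, the region need not be a ball, and Tiedra
de Aldecoa \cite{Tie08} expressed the limit through an anisotropic generator of dilations, for
potentials decaying faster than $|x|^{-4}$. Atoms and molecules lie outside this theory on two
counts: they have many channels, and their forces are of long range. Our purpose is to treat both
difficulties together. The anisotropy of the region, which was optional in \cite{Tie08}, will be
our main tool.

We begin with the definitions. Let $X$ be a Euclidean space of dimension $n$, and let $\{X_a\}$ be a
finite family of subspaces, the collision planes, which is stable under intersection and contains
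$X$ and $\{0\}$. We write $x=x_a+x^a$ with $x_a\in X_a$ and $x^a\in X^a:=X_a^\perp$. Let $Q$ and $P$
be position and momentum in $\H:=\mathsf L^2(X)$, and set
$$
H:=\half P^2+V,\qquad V(x)=\sum_{X_a\ne X}V_a(x^a),\qquad
H^b:=\half(P^b)^2+\sum_{X_a\supset X_b}V_a .
$$
Each $V_a=\Vl_a+\Vs_a$ is the sum of a smooth long-range part and a compactly supported singular
part (Assumption \ref{potential}). For each $b$ with $X_b\ne\{0\}$, choose a maximal orthonormal
family of real eigenfunctions of $H^b$. This gives the channels $\beta=(b,E_\beta,\chi_\beta)$ and
the asymptotic space $\H_{\rm as}:=\bigoplus_\beta\mathsf L^2(X_b)$, on which $Q$ and $P$ act
channel by channel. The Dollard wave operators are
\begin{gather*}
W_\pm\varphi:=\sum_\beta\lim_{t\to\pm\infty}\e^{itH}
\big(\chi_\beta\otimes\e^{-it(P^2/2+E_\beta)-i\Phi_b(t,P)}\varphi_\beta\big),\\
\Phi_b(t,p):=\sum_{X_a\not\supset X_b}\int_0^t\d t'\,\Vl_a(t'p^a),
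\end{gather*}
and $S:=W_+^*W_-$ is the scattering operator.

Let $\Sigma=\{x\mid m(x)<1\}$ be a bounded convex open set with $\Sigma=-\Sigma$, where $m$ is
homogeneous of degree $1$. The sojourn time in $\Sigma_r:=r\Sigma$ is
$$
T_r(\varphi):=\int_{-\infty}^\infty\d t\,\big\|\one_{\Sigma_r}(Q)\e^{-itH}W_-\varphi\big\|^2 .
$$
As a reference we use the flight time
\begin{equation}\label{flight}
\ell_r(v):=\frac r{m(v)}-\frac1{m(v)^2}\int_0^\infty\d t\,\min\{tm(v),r\}\,
\nabla m(v)\cdot\nabla\Vl(tv).
\end{equation}
To first order in $\Vl$, this is the time at which a classical trajectory, issued from the origin
and with final velocity $v$, leaves $\Sigma_r$. For Coulomb forces the second term grows like
$\ln r$. The {\em symmetrised time delay} is
$$
\tau_r(\varphi):=T_r(\varphi)-\<\varphi,\ell_r(-P)\varphi\>-\<S\varphi,\ell_r(P)S\varphi\>.
$$
If $\Vl=0$ this is Smith's subtraction \cite{Smi60}, called the free-flight reference time in
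\cite{Sas12}.

Our results hold for the regions of Assumption \ref{Sigma}, and for $\varphi$ in a dense set $\D$
which contains the usual incoming wave packets. First, for every $N$, {\em the limit of
$\tau_r(\varphi)$ as $r\to\infty$ exists in $(-\infty,+\infty]$} (Theorem \ref{time_delay}). No
hypothesis is made on the spectra, the resonances or the threshold behaviour of the subsystems.
Second, {\em whenever the limit is finite it obeys the Eisenbud--Wigner formula}
\begin{equation}\label{EW}
\lim_{r\to\infty}\tau_r(\varphi)=\<S\varphi,\T_\Sigma S\varphi\>-\<\varphi,\T_\Sigma\varphi\>
\end{equation}
(Theorem \ref{eisenbud}, where the meaning of the right-hand side is specified). Here
$$
\T_\Sigma:=\half\big[(\nabla G_\Sigma)(P)\cdot Q+Q\cdot(\nabla G_\Sigma)(P)\big],
\qquad G_\Sigma:=-\ln m,
$$
is the anisotropic time operator of \cite{GT07,Tie08}. Third, {\em the limit is finite} for any $N$
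below the three-cluster threshold, for any number of mutually repelling charges, and, in suitable
regions, for three charged particles with arbitrary masses and charges, above as well as below the
break-up threshold (Theorem \ref{finite}).

The paper is organised as follows. Section \ref{regions} describes the regions. Section
\ref{propagation} recalls two facts from $N$-body scattering theory and derives the propagation
estimates that we need. The existence of the limit is proved in Section \ref{delay}, and Formula
\eqref{EW} in Section \ref{section_EW}. Section \ref{section_finite} deals with finiteness and ends
with some remarks.

The main difficulty is that asymptotic completeness comes with no rate of convergence, whereas
$T_r(\varphi)$, which is of order $r$, must be computed up to $o(1)$. We replace the missing rate by
a sign, which comes from the convexity of $\Sigma$. Long-range forces disturb this sign in two ways.
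The forces inside a cluster are harmless only if $\partial\Sigma$ is flat enough across the
collision planes. The forces between clusters depend on the internal motion, which we can control
only if $\partial\Sigma$ is curved enough there. If the curvature vanishes at order $q-2$, the two
requirements read
\begin{equation}\label{window}
3+\mu\le q<\frac1{1-\mu}\,.
\end{equation}
Such a $q$ exists precisely when $\mu>\sqrt3-1$, the exponent in Derezi\'nski's completeness
theorem \cite{Der93}.

We close with the related literature. Time delay for $N$ bodies with short-range forces is discussed
in \cite{Smi60,BO79,Mar81}. The abstract theorem of \cite{RT12} assumes an integrable rate of
convergence to the asymptotic dynamics and a mapping property of $S$; we need neither. For
long-range forces, \cite{BGG83} treats radial two-body potentials, and \cite{Rob94} the relative
delay of two operators with a short-range difference. We know of no earlier existence theorem for
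three or more particles with long-range forces. Computing sojourn times from a commutator is an idea
of Lavine \cite{Lav74}. Convex functions adapted to the collision planes are due to Graf
\cite{Gra90} and Yafaev \cite{Yaf93}, and their use at a time-dependent scale to Derezi\'nski
\cite{Der93}.

\section{Anisotropic regions}\label{regions}

We fix $\mu\in(\sqrt3-1,1)$ and a number $q$ satisfying \eqref{window}. The letters $C,c$ denote
positive constants, $h''$ is the Hessian of $h$, and $d_a:=\dim X_a$. We shall use the inequality
\begin{equation}\label{intersection}
|x^{a'}|\le C(|x^a|+|x^b|)\qquad\hbox{if }X_{a'}=X_a\cap X_b .
\end{equation}
A vector $e\in X$ is called {\em tangent at $y$} if $|e^a|\le|y^a|^{(q-2)/2}$ for all $a$.

\begin{Assumption}\label{Sigma}
The set $\Sigma=\{m<1\}$ is bounded, convex and symmetric. The function $M:=m^2$ is of class $C^3$
on $X\setminus\{0\}$, with locally H\"older continuous third derivatives. Moreover, for $|y|=1$:
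\begin{enumerate}
\item[(i)] $(\nabla M)^a(y)=0$ if $y\in X_a$, and $\|\nabla(\nabla M)^a(y)\|\le C|y^a|^{q-2}$, for
each $a$;
\item[(ii)] $(e\cdot k)^2\le C\,k\cdot M''(y)k$ for each $k\in X$ and each $e$ tangent at $y$.
\end{enumerate}
\end{Assumption}

By homogeneity these bounds hold on any compact subset of $X\setminus\{0\}$. Since
$M''=2\nabla m\otimes\nabla m+2m\,m''$, point (i) shows that the columns of $\sqrt{M''}$ and of
$\sqrt{m''}$ are bounded multiples of tangent vectors.

\begin{Example}
For two bodies the only planes are $X$ and $\{0\}$, so any smooth symmetric convex set with positive
curvature is allowed. For the planes $\{x_1=0\}$ and $\{x_2=0\}$, the superellipse
$|x_1|^4+|x_2|^4<1$ considered in \cite{Tie08} satisfies the assumption with $q=4$.
\end{Example}

To obtain regions for a general family of planes we use a rescaled form of Yafaev's construction
\cite{Yaf93}.

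\begin{Lemma}\label{M_eps}
For $\eps\in(0,1]$ there are even convex functions $M_\eps\in C^\infty(X\setminus\{0\})$,
homogeneous of degree $2$, such that for $|y|=1$:
\begin{enumerate}
\item[(a)] $|\partial^\alpha(M_\eps(y)-|y|^2)|\le C_\alpha\eps^{2-|\alpha|}$;
\item[(b)] $M_\eps(y)=M_\eps(y_a)$ if $|y^a|\le c\eps$;
\item[(c)] $k\cdot M_\eps''(y)k\ge2|k_a|^2$ if $|y^b|\ge\eps$ for all $b$ with $X_b\not\supset X_a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\varrho>0$ be small. For $X_b\ne\{0\}$, let $\rho_b$ be independent random variables with
smooth densities supported in $[\varrho^{d_b},2\varrho^{d_b}]$, and put
$$
M_\eps(y):=\mathbb E\,\max_b\,(1+\eps^2\rho_b)|y_b|^2 .
$$
Let $|y|=1$. The maximum exceeds $1$, so any maximiser $b$ satisfies
$|y^b|^2\le2\eps^2\varrho^{d_b}$.

(a) Near a given point we may thus keep only the indices with $|y^b|\le\eps/2$. We have
$M_\eps-|y|^2=\eps^2\,\mathbb E\max_b\sigma_b$, with $\sigma_b:=\rho_b|y_b|^2-\eps^{-2}|y^b|^2$. These
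variables are bounded, and their densities are smooth functions of $y$ with derivatives
$O(\eps^{-|\alpha|})$.

(b) Let $|y^a|^2\le\eps^2\varrho^n$, and suppose that a maximiser satisfies $X_b\not\subset X_a$. Put
$X_{a'}:=X_a\cap X_b$. Then $d_{a'}<d_b$, and $|y^{a'}|^2\le C\eps^2\varrho^{d_b}<1$ by
\eqref{intersection}. Hence $X_{a'}\neq\{0\}$ and, for small $\varrho$,
$$
(1+\eps^2\rho_{a'})|y_{a'}|^2\ge(1+\eps^2\varrho^{d_b-1})(1-C\eps^2\varrho^{d_b})
>1+2\eps^2\varrho^{d_b},
$$
a contradiction. So only planes contained in $X_a$ contribute.

(c) Near $y$ only planes $X_b\supset X_a$ contribute, and for these the function
$(1+\eps^2\rho_b)|y_b|^2-|y_a|^2$ is convex.
\end{proof}

\begin{Lemma}
There are sets satisfying Assumption \ref{Sigma} arbitrarily close to the unit ball.
\end{Lemma}

\begin{proof}
Let $M$ be the average of the functions $M_{2^{-j}}$, $j\ge j_0$, with weights proportional to
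$2^{-j(q-2)}$. By Lemma \ref{M_eps}.(a) it is of class $C^{3,1/2}$, since $q>7/2$, and it is close
to $|y|^2$ if $j_0$ is large. By Lemma \ref{M_eps}.(b), only the terms with $c2^{-j}\le|y^a|$
contribute to $(\nabla M)^a$. This gives (i).

For (ii), enumerate the planes as $X_{b_0}=X,X_{b_1},\ldots$ so that $l_i:=|y^{b_i}|$ is
nondecreasing, and put $X_{a_i}:=X_{b_0}\cap\cdots\cap X_{b_i}$. A tangent vector $e$ is the sum of
the vectors $e_{a_{i-1}}-e_{a_i}\in X_{a_{i-1}}$, whose norms are at most $Cl_i^{(q-2)/2}$ by
\eqref{intersection}. On the other hand Lemma \ref{M_eps}.(c), applied for $2^{-j}\le l_i$, gives
$k\cdot M''(y)k\ge c\,l_i^{q-2}|k_{a_{i-1}}|^2$.
\end{proof}

From now on $\Sigma$ is any set satisfying Assumption \ref{Sigma}. The next lemma flattens a
Lipschitz function near the collision planes.

\begin{Lemma}\label{flatten}
Let $h$ have Lipschitz constant at most $1$ and support in a fixed compact subset of
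$X\setminus\{0\}$. For small $\eps$ there is a smooth function $h^\eps$, depending linearly on $h$
and supported in a fixed compact subset of $X\setminus\{0\}$, such that
$$
|h^\eps-h|\le C\eps,\qquad|\partial^\alpha h^\eps|\le C_\alpha\eps^{1-|\alpha|}\ \ (|\alpha|\ge1),
\qquad(\nabla h^\eps)^a(y)=0\ \hbox{ if }|y^a|<c\eps,
$$
and
\begin{equation}\label{flat_bounds}
(\nabla h^\eps\cdot k)^2\le C\eps^{2-q}\,k\cdot M''k,\qquad
|k\cdot(h^\eps)''k|\le C\eps^{1-q}\,k\cdot M''k .
\end{equation}
\end{Lemma}

\begin{proof}
Mollify $h$ at scale $\eps$ and compose the result with $\half\nabla M_\eps$. The first three
properties follow from Lemma \ref{M_eps}.(a)-(b). Given $y$, let $X_a$ be the intersection of the
planes $X_b$ with $|y^b|<c\eps$. The gradient of $h^\eps$ at $y$ and the range of its Hessian lie in
$X_a$. If $e\in X_a$ is a unit vector, then $(c\eps)^{(q-2)/2}e$ is tangent at $y$. Thus
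$|k_a|^2\le C\eps^{2-q}k\cdot M''k$, which gives \eqref{flat_bounds}.
\end{proof}

The last lemma of this section is a matrix form of Glaeser's inequality \cite{Gla63}. It is proved
in the appendix.

\begin{Lemma}\label{root}
The matrix $\sqrt{m''}$ is locally H\"older continuous on $X\setminus\{0\}$ with some exponent
$\gamma\in(\half,\mu]$.
\end{Lemma}

\section{Propagation estimates}\label{propagation}

\begin{Assumption}\label{potential}
The functions $\Vl_a\in C^\infty(X^a)$ and $\Vs_a\in C^\infty(X^a\setminus\{0\})$ are real, and
$$
|\partial^\alpha\Vl_a(x)|\le C_\alpha\<x\>^{-\mu-|\alpha|},\qquad
|\partial^\alpha\Vs_a(x)|\le C_\alpha|x|^{-1-|\alpha|}
$$
for all $\alpha$. Moreover $\Vs_a$ has bounded support, and vanishes if $\dim X^a\le2$.
\end{Assumption}

Coulomb pair potentials in $\R^3$ satisfy this for every $\mu<1$, so any $q\ge4$ is allowed for
them. By Hardy's inequality, $H$ is selfadjoint on the Sobolev space $\H^2$. Let $\mathcal T$ be the
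set of eigenvalues of $H$ and of all the $H^b$; it is closed and countable \cite[Chap.~6]{DG97}. We
use two known results.

\smallskip\noindent{\bf Asymptotic completeness} (\cite{Der93}, \cite[Chap.~6]{DG97}). The operators
$W_\pm$ exist and are unitary from $\H_{\rm as}$ onto the continuous subspace of $H$.

\smallskip\noindent{\bf Velocity bounds} (\cite{Ski91}, see also \cite{HSS99}). For each
$\eta\in C_0^\infty(\R\setminus\mathcal T)$ there is a shell $\mathcal O=\{v_1\le|y|\le v_2\}$,
$0<v_1<v_2$, such that for each $j$ there is $j'$ with
\begin{equation}\label{velocity}
\big\|\one_{X\setminus\mathcal O}(Q/t)\e^{-itH}\eta(H)\<Q\>^{-j'}\big\|\le C_jt^{-j},\qquad t\ge1 .
\end{equation}
One also has the elementary bound
\begin{equation}\label{weights}
\|\<Q\>^j\e^{-itH}\eta(H)\<Q\>^{-j}\|\le C_j\<t\>^j .
\end{equation}

We define the dense set
\begin{align*}
\D:=\big\{\varphi\in\H_{\rm as}\mid\ &\<Q\>^jW_-\varphi\in\H\hbox{ for all }j,\hbox{ and}\\
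&\eta(H)W_-\varphi=W_-\varphi\hbox{ for some real }\eta\in C_0^\infty(\R\setminus\mathcal T)\big\}.
\end{align*}
Let $X_b'$ be the set of points of $X_b$ which lie in no smaller plane. The next lemma only serves
to exhibit explicit elements of $\D$, and its proof is in the appendix.

\begin{Lemma}\label{packets}
Let $\varphi$ have a single component $\varphi_\beta$, with $E_\beta$ a discrete eigenvalue of $H^b$.
If $\widehat\varphi_\beta\in C_0^\infty(X_b')$, and $E_\beta+p^2/2\notin\mathcal T$ on its support,
then $\varphi\in\D$.
\end{Lemma}

From now on we fix $\varphi\in\D$ and the corresponding $\eta$. We put $\psi:=W_-\varphi$,
$\psi_t:=\e^{-itH}\psi$, $\<A\>_t:=\<\psi_t,A\psi_t\>$, and
$$
y:=Q/t,\qquad\Pi:=P-Q/t,\qquad\Rad_t[v]:=\<\Pi v,M''(y)\Pi v\>,\qquad\Rad(t):=\Rad_t[\psi_t].
$$
Unless otherwise stated $t\ge1$, and $\delta>0$ is a small exponent which may decrease from line to
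line. Apply \eqref{velocity} and \eqref{weights} to $\psi$ and $H\psi$, and use elliptic regularity.
After enlarging $\mathcal O$, we find that the $\H^2$-norm of $\psi_t$ in the region
$y\notin\mathcal O$ is $O(t^{-\infty})$, with any polynomial weight.

The unitary map $(\mathcal U_tv)(y):=t^{n/2}\e^{-it|y|^2/2}v(ty)$ turns $t\Pi$ into $-i\nabla_y$. For
$\phi\in\H_{\rm as}$ with finitely many components, let
$$
(\mathcal J_t\phi)(y):=\sum_\beta i^{-d_b/2}\e^{-itE_\beta-i\Phi_b(t,y_b)}\,
\widehat\phi_\beta(y_b)\;t^{(n-d_b)/2}\chi_\beta(ty^b).
$$
Then
\begin{equation}\label{asymptotics}
\lim_{t\to\infty}\|\mathcal U_t\e^{-itH}W_+\phi-\mathcal J_t\phi\|=0 .
\end{equation}
Indeed, by density we may take $\widehat\phi_\beta\in C_0^\infty(X_b')$. On its support the
$p$-derivatives of $\Phi_b$ are $O(t^{1-\mu})$, so $\|Q^2\e^{-i\Phi_b(t,P)}\phi_\beta\|=o(t)$, and the
explicit kernel of the free group gives \eqref{asymptotics}. In particular, for bounded uniformly
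continuous $h$,
$$
\lim_{t\to\infty}\<h(y)\>_t=\<h\>_\infty:=\<S\varphi,h(P)S\varphi\>,
$$
and the measure $\<\,\cdot\,\>_\infty$ is supported in $\mathcal O$.

Let $\mathbf D:=\partial_t+i[H,\,\cdot\,]$. For a function $h(y)$ put
$\Pi_h:=\half(\nabla h\cdot\Pi+\Pi\cdot\nabla h)$. A direct computation, as in \cite{Gra90}, gives
\begin{equation}\label{graf}
t\mathbf Dh=\Pi_h,\qquad
t\mathbf D\Pi_h=-\Pi_h+\Pi\cdot h''\Pi-t\nabla h\cdot\nabla V-\frac{\Delta^2h}{4t^2}\,.
\end{equation}
For $h$ of class $C^3$ the second identity holds in the form sense, $\Delta^2h$ being a distribution.

\begin{Lemma}\label{forces}
Let $h=h_0\circ m$ with $h_0'\in C_0^\infty((0,\infty))$. Then
\begin{enumerate}
\item[(a)] $|k\cdot h''k|+(\nabla h\cdot k)^2\le C\,k\cdot M''k$, and
\begin{equation}\label{normal}
|(\nabla h)^a|\le C|y^a|^{q-1},\qquad\|\nabla(\nabla h)^a\|\le C|y^a|^{q-2};
\end{equation}
\item[(b)] the function $y\mapsto\nabla h(y)\cdot\nabla\Vl(ty)$ and its Lipschitz constant are
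$O(t^{-1-\mu})$;
\item[(c)] $t\nabla h\cdot\nabla\Vs$ and $t^{-2}\Delta^2h$ are $O(t^{-1-\delta})$ in
$\B(\H^1,\H^{-1})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Point (a) follows from the chain rule and Assumption \ref{Sigma}.(i). By \eqref{normal}, the gradient
of $(\nabla h)^a(y)\cdot\nabla\Vl_a(ty^a)$ is bounded by $Ct^{-1-\mu}|y^a|^{q-3-\mu}$. As $q\ge3+\mu$
and $\nabla h$ has compact support, this gives (b). Likewise $|\nabla h\cdot\nabla\Vs|\le Ct^{1-q}$.
Finally let $\vartheta$ be a H\"older exponent of $\nabla\Delta h$, and mollify this field at scale
$1/t$. The mollified field has divergence $O(t^{1-\vartheta})$. The remainder is $O(t^{-\vartheta})$,
so its divergence in $y$ is $O(t^{1-\vartheta})$ in $\B(\H^1,\H^{-1})$.
\end{proof}

We fix a function $s(y)$ of the type considered in Lemma \ref{forces}, with values in an interval
$[s_1,s_2]\subset(0,\infty)$ and equal to $m$ in a neighbourhood of $\mathcal O$. We set
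$$
z:=\Pi_s,\qquad\kappa:=\Pi\cdot s''\Pi,\qquad F_t(y):=\nabla s(y)\cdot\nabla\Vl(ty).
$$

The following lemma bounds the rate of convergence of $Q/t$ in terms of $\Rad$. It is what allows us
to handle the forces between clusters.

\begin{Lemma}\label{rate}
\begin{enumerate}
\item[(a)] One has $\int_1^\infty\d t\,t^{-1}\Rad(t)<\infty$. In particular $\Rad(t_j)\to0$ along some
sequence $t_j\to\infty$.
\item[(b)] For $h$ as in Lemma \ref{flatten},
$$
\big|\<h\>_t-\<h\>_\infty\big|\le Ct^{-1/q}
\Big(1+t\Rad(t)+t\int_t^\infty\frac{\d t'}{t'}\,\Rad(t')\Big).
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By \eqref{graf} and Lemma \ref{forces}, the bounded function $\<s^2+\Pi_{s^2}\>_t$ has derivative
$t^{-1}\Rad(t)+O(t^{-1-\mu})$.

(b) We may suppose $t$ large. Put $\eps:=t^{-1/q}$. Replacing $h$ by $h^\eps$ costs $C\eps$. Keeping
$\eps$ fixed, integrate $\mathbf D(h^\eps+\Pi_{h^\eps})$ from $t$ to $t_j$ and let $j\to\infty$. The
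term $\nabla h^\eps\cdot\nabla V_a$ at time $t'$ vanishes unless $|x^a|\ge c\eps t'$. So \eqref{graf}
and \eqref{flat_bounds} bound $|\<h^\eps\>_t-\<h^\eps\>_\infty|$ by a constant times
$$
\eps^{1-q/2}\Rad(t)^{1/2}+\eps^{1-q}\int_t^\infty\frac{\d t'}{t'}\,\Rad(t')
+\eps^{-1-\mu}t^{-\mu}+\eps^{-3}t^{-2}.
$$
Now $\eps^{-q}=t$. The last two terms are at most $\eps$, because
$q\mu\ge(3+\mu)\mu\ge2+\mu$ and $q\ge2$.
\end{proof}

Next we introduce bounded operators which almost commute. Let $\omega\in C_0^\infty(X\setminus\{0\})$
be equal to $1$ near $\mathcal O$ and supported in the interior of $\{s=m\}$. Let $e_1,\ldots,e_n$
be the columns of $\omega\sqrt{m''}$, and put
$$
\zt:=\eta(H)z\eta(H),\qquad B_i:=\eta(H)\,e_i(y)\cdot\Pi\,\eta(H).
$$
A {\em word} is a product of a fixed number of factors, each of which is $\zt$, some $B_i$, or a
function of $y$ with uniformly bounded supremum and Lipschitz norms. The exponent $\gamma$ is that of
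Lemma \ref{root}; note that $t^{-2\gamma}$ is integrable.

\begin{Lemma}\label{words}
Let $\W,\W'$ be words, $v:=\W\psi_t$ and $v':=\W'\psi_t$.
\begin{enumerate}
\item[(a)] $[\W,\W']=O(t^{-\gamma})$, and $\|[\W,u(Q)]\|\le C\|\nabla u\|_\infty$ for Lipschitz $u$.
\item[(b)] $zv=\zt v+O(t^{-\gamma})$ and $e_i\cdot\Pi v=B_iv+O(t^{-\gamma})$.
\item[(c)] Each of $\Rad(t)$ and $\|\zt\psi_t\|^2+\sum_i\|B_i\psi_t\|^2$ is bounded by a constant
times the other, plus $O(t^{-2\gamma})$.
\item[(d)] $\<v,\eta(H)\kappa\eta(H)v'\>=\sum_i\<\W B_i\psi_t,\W'B_i\psi_t\>
+O\big(t^{-\gamma}\Rad(t)^{1/2}+t^{-2\gamma}\big)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $e$ be $\nabla s$ or one of the $e_i$. It is H\"older continuous of order $\gamma$, and $e^a=0$ on
$X_a$. Let $\bar e$ be its mollification at scale $1/t$. Then $\bar e-e$ and all the $x$-derivatives
of $\bar e(x/t)$ are $O(t^{-\gamma})$, and $|\bar e^a|\le Ct^{-\gamma}\<x^a\>^\gamma$. Using Hardy's
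inequality for $\nabla\Vs$, we get $[H,\bar e\cdot\Pi]=O(t^{-\gamma})$ in $\B(\H^1,\H^{-1})$. The
Helffer--Sj\"ostrand formula then gives
$$
[\eta(H),\bar e\cdot\Pi]=O(t^{-\gamma}),\qquad[\eta(H),u(Q)]=O(\|\nabla u\|_\infty)
\qquad\hbox{in }\B(\H^{-1},\H^1).
$$
The commutator of two operators $\bar e\cdot\Pi$ is $O(t^{-\gamma})$ in $\B(\H^1,\H)$, and
$z=\nabla s\cdot\Pi+O(t^{-1})$. This proves (a).

Commuting $\eta(H)$, or a cutoff in $y$, through $\W$, we also see that $\eta(H)v=v+O(t^{-\gamma})$ in
$\H^1$, and that $v$ is $O(t^{-\gamma})$ in $\H^1$ outside any neighbourhood of $\mathcal O$. The
first fact gives (b). Point (c) follows from (b) and the formula for $M''$. For (d), write
$s''=\sum_ie_i\otimes e_i+(1-\omega^2)s''$. The last term contributes $O(t^{-2\gamma})$, and the
others are treated with (a)--(c).
\end{proof}

\section{Symmetrised time delay}\label{delay}

It is enough to study the outgoing half of the time delay,
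$$
\tau_r^+(\varphi):=\int_0^\infty\d t\,\<\one_{\Sigma_r}(Q)\>_t-\<\ell_r\>_\infty .
$$
Indeed, complex conjugation exchanges $W_+$ and $W_-$. Hence $\overline{S\varphi}\in\D$,
$W_-\overline{S\varphi}=\overline\psi$, $S\overline{S\varphi}=\overline\varphi$, and
\begin{equation}\label{halves}
\tau_r(\varphi)=\tau_r^+(\varphi)+\tau_r^+(\overline{S\varphi}).
\end{equation}
By Lemma \ref{forces}.(b), $\ell_r$ is bounded on $\mathcal O$ and uniformly Lipschitz in $r$.

We use two parameters $t_0,w\ge1$, and take $r$ large compared with both. The constants $C,c$ do not
depend on $t_0,w,r$, and $o(1)$ refers to $r\to\infty$ with $t_0,w$ fixed. Let $f_0$ be smooth and
nonincreasing, with $f_0=1$ on $(-\infty,-1]$ and $f_0(u)+f_0(-u)=1$. Put
$$
f:=f_0\Big(\frac{ts-r}w\Big),\qquad g:=\int_0^{ts}\d u\,f_0\Big(\frac{u-r}w\Big),\qquad
\varpi:=\frac r{t+r}\,.
$$
Then $g=\min\{ts,r\}$ unless $|ts-r|<w$. The function $g/(t\varpi)$ is bounded above and below, and
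is uniformly Lipschitz in $y$. Moreover $\varpi\ge c$ wherever $f\ne0$. We also set
\begin{gather*}
\I_r:=\int_{t_0}^\infty\d t\,\varpi\Rad(t)<\infty,\qquad
Z_r:=\int_{r/(2s_2)}^{2r/s_1}\d t\,\Rad(t)\le C\I_r,\\
\Lambda_t(y):=\int_0^t\d t'\,\frac{t'F_{t'}(y)}{s(y)}\,,\qquad
\theta(t):=t\<\Pi_{\ln s}\>_t+\<\Lambda_t\>_\infty,\\
\widetilde\tau_r:=t_0\|\psi\|^2+\int_{t_0}^\infty\d t\,\<f\>_t-\<\ell_r\>_\infty .
\end{gather*}
The role of the virial in Lavine's formula will be played by
$$
\V_r:=\Pi\cdot\Big[\frac g{ts^2}\,s''+\Big(\frac f{s^2}-\frac{2g}{ts^3}\Big)
\nabla s\otimes\nabla s\Big]\Pi,\qquad|\<\V_r\>_t|\le C\varpi\Rad(t).
$$

\begin{Lemma}\label{identity}
\begin{enumerate}
\item[(a)] One has $\tau_{r+w}^+(\varphi)\ge\widetilde\tau_r-C(w+t_0)$ and
$$
|\tau_r^+(\varphi)-\widetilde\tau_r|\le Ct_0^{-\delta}+C\sqrt{(w+Z_r)Z_r}+o(1).
$$
\item[(b)] One has
$$
\Big|\widetilde\tau_r-\theta(t_0)-\int_{t_0}^\infty\d t\,\<\V_r\>_t\Big|
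\le C\big(t_0^{-\delta}+w^{-1}\big)(1+\I_r)+o(1).
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Uniformly in $r$, we have $\<\one_{\Sigma_r}(Q)\>_t=\<\one_{\{ts<r\}}\>_t+O(t^{-\infty})$. The
first claim follows since $f\le\one_{\{ts<r+w\}}$. Let $\chi$ be a bounded function supported in
$[r-w,r+w]$, and let $\chi_1$ be its primitive vanishing at $-\infty$. Then
$$
\frac\d{\d t}\Big\<\frac{\chi_1(ts)}s\Big\>_t=\<\chi(ts)\>_t
+\re\Big\<\Big(\frac{\chi(ts)}s-\frac{\chi_1(ts)}{ts^2}\Big)\psi_t,\nabla s\cdot\Pi\psi_t\Big\>.
$$
We integrate over $[r/(2s_2),2r/s_1]$, outside which $\chi(ts)=0$. If $\chi$ is the characteristic
function of $[r-w,r+w]$, we find that $J:=\int\d t\,\<\one_{\{|ts-r|\le w\}}\>_t$ satisfies
$J\le Cw+C\sqrt{JZ_r}$. So
\begin{equation}\label{strip}
J\le C(w+Z_r).
\end{equation}
If $\chi(ts)=\one_{\{ts<r\}}-f$, then $\chi_1$ is also supported in $[r-w,r+w]$. There are no boundary
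terms, and $|\int\d t\,\<\chi(ts)\>_t|\le C\sqrt{JZ_r}$. This proves the second claim.

(b) Let $h(t,s)$ be a primitive of $g/s^2$ with respect to $s$, and put $A_1:=g/s-\Pi_h$. We apply
\eqref{graf}, adding the explicit time derivatives $\partial_t(g/s)=f$ and
$\partial_t\partial_sh=f/s$. The terms linear in $\Pi$ cancel, and $\Pi\cdot h''\Pi=t\V_r$. We obtain
\begin{equation}\label{lavine}
f=\mathbf DA_1+\V_r-\frac g{s^2}F_t-\frac g{s^2}\nabla s\cdot\nabla\Vs-\frac{\Delta^2h}{4t^3}\,.
\end{equation}
For $1\le j\le4$ we have $|\partial_s^jh|\le Ct+Ct^3w^{-2}\one_{\{|ts-r|\le w\}}$. By Lemma
\ref{forces}.(c) and \eqref{strip}, the last two terms of \eqref{lavine} therefore contribute at most
$C(t_0^{-\delta}+w^{-1}+w^{-2}Z_r)$ to the integral over $[t_0,\infty)$. The boundary terms are
$$
\lim_{j\to\infty}\<A_1\>_{t_j}=\<r/m\>_\infty,\qquad
\<A_1\>_{t_0}=t_0\|\psi\|^2-t_0\<\Pi_{\ln s}\>_{t_0}.
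$$

It remains to treat the long-range term. The function $gs^{-2}F_t$ has Lipschitz constant
$O(\varpi t^{-\mu})$, and $\mu+1/q\ge1+\delta$ by \eqref{window}. By Lemma \ref{rate}.(b), replacing
$\<gs^{-2}F_t\>_t$ by $\<gs^{-2}F_t\>_\infty$ changes the integral by at most
$$
C\int_{t_0}^\infty\d t\,\varpi\,t^{-\delta}
\Big(\frac1t+\Rad(t)+\int_t^\infty\frac{\d t'}{t'}\,\Rad(t')\Big)\le Ct_0^{-\delta}(1+\I_r).
$$
Here we used Fubini's theorem and
$\int_{t_0}^{t'}\d t\,\varpi t^{-\delta}\le C\min\{t',r\}^{1-\delta}$. Replacing next $g$ by
$\min\{ts,r\}$ costs $O(w^2r^{-1-\mu})$. Finally \eqref{flight} gives, on $\mathcal O$,
$$
\frac rm-\int_{t_0}^\infty\d t\,\min\{ts,r\}\,s^{-2}F_t=\ell_r+\Lambda_{t_0}.
$$
Collecting the terms proves (b).
\end{proof}

The operator $\V_r$ is not positive, but it becomes so after subtraction of a total derivative. The
reason is classical. If the force $F_t$ is neglected, the velocity $s+z$ is nondecreasing, and $A_1$
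is the first-order Taylor polynomial in $z$ of $g/(s+z)$. We now restore the Taylor remainder.

\begin{Lemma}\label{positivity}
There is $c>0$ such that, for all sufficiently large $t_0$ and $w$,
$$
\int_{t_0}^\infty\d t\,\<\V_r\>_t\ge c\,\I_r-Ct_0 .
$$
\end{Lemma}

\begin{proof}
(i) In this step $s$ and $z$ are real variables, ranging over the box $[s_1,s_2]\times[-R,R]$ with
$R:=\sup_t\|\zt\|$. Choose $\Theta\in C^\infty(\R)$ with $\Theta'<0$, with $u\Theta(u)\le1$ for all
$u$, and with $\Theta(u)=1/u$ for $u\ge s_1/2$. The equation
$$
\Theta(s+z)=s^{-1}-s^{-2}z+z^2p_0(s,z)
$$
defines a smooth function $p_0$. To a function $p(s,z)$ we associate
\begin{gather*}
a_1:=s^{-2}-(s+z)p,\qquad a_2:=-2s^{-3}+2p+z(\partial_zp-\partial_sp),\\
a_3:=s^{-2}-\partial_z(z^2p).
\end{gather*}
For $p=p_0$ one finds
$$
z^2a_1=1-(s+z)\Theta(s+z)\ge0,\qquad a_2=0,\qquad a_3=-\Theta'(s+z)>0 .
$$
Given a small $\eps>0$, approximate $p_0$ in $C^1$ by a polynomial $p=\sum p_{jl}s^jz^l$. We may
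arrange that $a_1,a_2\ge-\eps$ and $a_3\ge c$ on the box, with $c$ independent of $\eps$.

(ii) Put $A_2:=\re\sum p_{jl}\,\zt\,gs^j\,\zt^{\,l+1}$. By \eqref{graf} and Lemma \ref{forces},
\begin{align*}
t\mathbf D\zt&=-\zt+\eta(H)\kappa\eta(H)+O(t^{-\gamma}),\\
\mathbf D(gs^j)&=fs^{j+1}+\re\big[(fs^j+jt^{-1}gs^{j-1})z\big].
\end{align*}
We expand $\mathbf DA_2$ by the Leibniz rule. The terms containing $\kappa$ are rewritten with Lemma
\ref{words}.(d). In the terms containing the remainder $O(t^{-\gamma})$, one outer factor $\zt$
survives. In all other terms both outer factors survive, and we use Lemma \ref{words}.(a)-(b) to
replace $z$ by $\zt$ and to reorder the inner factors. Commuting $f$ costs $O(1/w)$. Rewriting $\V_r$
with Lemma \ref{words}.(b) as well, we get
\begin{align*}
\<\V_r\>_t-\frac\d{\d t}\<A_2\>_t
&=\re\big\<\zt\psi_t,\big[fa_1(s,\zt)+t^{-1}g\,a_2(s,\zt)\big]\zt\psi_t\big\>\\
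&\quad+\sum_i\re\big\<B_i\psi_t,t^{-1}g\,a_3(s,\zt)B_i\psi_t\big\>\\
&\quad+\varpi\,O_\eps\big((w^{-1}+t^{-\gamma})\Rad+t^{-\gamma}\Rad^{1/2}+t^{-2\gamma}\big),
\end{align*}
where the powers of $\zt$ in $a_i(s,\zt)$ stand on the right.

(iii) Let $a$ be one of the $a_i$, and let $u$ be $f$ or $g/(t\varpi)$. The Lipschitz constant of
$\sqrt u$ in $x$ is $O(w^{-1}+t^{-1})$. Take a smooth partition $\sum_j\zeta_j(s)^2=1$, with $\zeta_j$
supported in a sufficiently small interval around a point $\sigma_j\in[s_1,s_2]$. Freezing the
coefficients of $a$ and using Lemma \ref{words}.(a), we obtain
$$
u\,a(s,\zt)=\sum_j\sqrt u\,\zeta_j\,a(\sigma_j,\zt)\,\zeta_j\sqrt u+O(\eps)+O_\eps(w^{-1}+t^{-1}).
$$
The spectral theorem transfers the lower bounds of (i) to $a(\sigma_j,\zt)$. Therefore, if $t_0$ and
$w$ are large depending on $\eps$, we have for $t\ge t_0$
\begin{equation}\label{angular}
\<\V_r\>_t-\frac\d{\d t}\<A_2\>_t\ge
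\varpi\Big(c\sum_i\|B_i\psi_t\|^2-C\eps\Rad(t)\Big)-C_\eps t^{-2\gamma},
\end{equation}
with $c$ and $C$ independent of $\eps$.

(iv) Put $A_3:=t\varpi\zt^{\,2}$. As $(t\varpi)'=\varpi^2\le\varpi$, the same rules give
$$
-\frac\d{\d t}\<A_3\>_t\ge\varpi\Big(\half\|\zt\psi_t\|^2-C\sum_i\|B_i\psi_t\|^2\Big)-Ct^{-2\gamma}.
$$
Add a small multiple $c_1$ of this to \eqref{angular}, and then fix $\eps$ small. Lemma
\ref{words}.(c) yields
$$
\<\V_r\>_t\ge\frac\d{\d t}\<A_2+c_1A_3\>_t+c\varpi\Rad(t)-Ct^{-2\gamma}.
$$
Integrate from $t_0$ to $t_j$. Since $|\<A_2+c_1A_3\>_t|\le C\min\{t,r\}\|\zt\psi_t\|^2$, the boundary
term is $O(t_0)$ at $t_0$ and tends to $0$ at $t_j$.
\end{proof}

\begin{Theorem}\label{time_delay}
Let Assumptions \ref{Sigma} and \ref{potential} hold, with $\mu$ and $q$ as in \eqref{window}. Then,
for each $\varphi\in\D$, the limit of $\tau_r(\varphi)$ as $r\to\infty$ exists in
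$(-\infty,+\infty]$. It is finite if and only if
\begin{equation}\label{criterion}
\int_{|t|\ge1}\d t\,\big\<(P-Q/t)\psi_t,M''(Q)(P-Q/t)\psi_t\big\><\infty .
\end{equation}
\end{Theorem}

\begin{proof}
Suppose that $\int_1^\infty\Rad=\infty$. Then $\I_r\to\infty$ by monotone convergence. For $t_0$ and
$w$ large and fixed, Lemmas \ref{identity} and \ref{positivity} give
$\tau^+_{r+w}(\varphi)\ge\frac c2\I_r-O(1)$. So $\tau_r^+(\varphi)\to+\infty$.

Suppose that $\int_1^\infty\Rad<\infty$. Then $Z_r\to0$, and Lemma \ref{identity} gives
$$
\limsup_{r\to\infty}|\tau_r^+(\varphi)-\theta(t_0)|
\le C\Big(t_0^{-\delta}+w^{-1}+\int_{t_0}^\infty\d t\,\Rad(t)\Big).
$$
Since $w$ and $t_0$ are arbitrary, the two limits
\begin{equation}\label{theta}
\lim_{r\to\infty}\tau_r^+(\varphi)=\lim_{t\to\infty}\theta(t)
\end{equation}
exist, are finite, and coincide. The claim follows from \eqref{halves}, because the function $\Rad$
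associated with $\overline\psi$ is $t\mapsto\Rad(-t)$.
\end{proof}

\section{Anisotropic Eisenbud--Wigner formula}\label{section_EW}

We first give a meaning to the right-hand side of \eqref{EW}. Let $\xi_\lambda$ be the flow of the
vector field $\nabla\ln s$. It preserves each $X_b$, so it defines a unitary group on $\H_{\rm as}$,
given in the momentum representation by
$$
\big(\e^{i\lambda\T_\Sigma}\widehat\phi\,\big)_\beta(p)
:=\sqrt{\det\nabla(\xi_\lambda|_{X_b})(p)}\;\widehat\phi_\beta(\xi_\lambda(p)).
$$
Its generator is the operator $\T_\Sigma$ of the introduction, modified away from $\mathcal O$. We may
suppose that $\mathcal O$ contains the momentum supports of both $\varphi$ and $S\varphi$, so the
modification does not affect these vectors for small $\lambda$. We set
\begin{equation}\label{mean}
\<\phi,\T_\Sigma\phi\>:=-i\frac\d{\d\lambda}\big\<\phi,\e^{i\lambda\T_\Sigma}\phi\big\>\Big|_{\lambda=0}
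\end{equation}
whenever the derivative exists. This is the usual expectation value if $\phi$ is in the form domain
of $\T_\Sigma$. Since $p\cdot\nabla\ln m(p)=1$, the flow increases the energy at unit rate. Hence
$\T_\Sigma=-i\,\d/\d E$ in the spectral representation defined by the flow lines, and \eqref{EW} is
the weak form of $\<\varphi,-iS^*\frac{\d S}{\d E}\varphi\>$.

\begin{Lemma}\label{K_limit}
Let $K_t:=t\Pi_{\ln s}+\Lambda_t(y)$. Then, for each $\lambda\in\R$,
$$
\lim_{t\to\infty}\<\e^{i\lambda K_t}\>_t=\<S\varphi,\e^{i\lambda\T_\Sigma}S\varphi\>.
$$
\end{Lemma}

\begin{proof}
After conjugation by $\mathcal U_t$ one has
\begin{equation}\label{group}
(\e^{i\lambda K_t}u)(y)=\exp\Big(i\int_0^\lambda\d\sigma\,\Lambda_t(\xi_\sigma(y))\Big)
\sqrt{\det\nabla\xi_\lambda(y)}\;u(\xi_\lambda(y)).
\end{equation}
By \eqref{asymptotics} and the isometry of $W_+$, it suffices to show that
$\e^{i\lambda K_t}\mathcal J_t\phi-\mathcal J_t\e^{i\lambda\T_\Sigma}\phi\to0$ for $\phi$ with one
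component. By density we may take $\widehat\phi_\beta\in C_0^\infty(X_b')$ and replace $\chi_\beta$ by
a function in $C_0^\infty(X^b)$. Only points with $|y^b|\le C/t$ then matter. For these,
\eqref{normal} gives
$$
t\,\xi_\lambda(y)^b=ty^b+o(1),\qquad\xi_\sigma(y)=\xi_\sigma(y_b)+O(1/t),
$$
and the Jacobian tends to that of $\xi_\lambda|_{X_b}$. The Lipschitz constant of $\Lambda_t$ is
$O(t^{1-\mu})$ by Lemma \ref{forces}.(b), and so is that of $\Phi_b(t,\cdot)$ on compact subsets of
$X_b'$. So we may replace $y$ by $y_b$ in all the phases, with an error $O(t^{-\mu})$. Finally, on
$X_b$ the field $\nabla\ln s$ is parallel to $X_b$, so that
$\Lambda_t=\nabla\ln s\cdot\nabla\Phi_b(t,\cdot)$ there. Hence
$$
\int_0^\lambda\d\sigma\,\Lambda_t(\xi_\sigma(y_b))-\Phi_b(t,\xi_\lambda(y_b))=-\Phi_b(t,y_b),
$$
which is the phase in $\mathcal J_t$.
\end{proof}

\begin{Theorem}\label{eisenbud}
Under the hypotheses of Theorem \ref{time_delay}, suppose that $\lim_{r\to\infty}\tau_r(\varphi)$ is
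finite. Then the derivative \eqref{mean} exists for $\phi=\varphi$ and $\phi=S\varphi$, and
$$
\lim_{r\to\infty}\tau_r(\varphi)=\<S\varphi,\T_\Sigma S\varphi\>-\<\varphi,\T_\Sigma\varphi\>.
$$
\end{Theorem}

\begin{proof}
By Theorem \ref{time_delay}, $\Rad$ is integrable. Let $t\in[2^j,2^{j+1}]$ with $j$ large, and put
$\eps:=2^{-j/q}$ and $K:=t\Pi_{\ln s}+(\Lambda_t)^\eps$. Then
$\|K-K_t\|\le Ct^{1-\mu}\eps\le Ct^{-\delta}$.

(i) In $\mathbf DK$, the long-range force coming from \eqref{graf} is $-\partial_t\Lambda_t$. It
cancels $(\partial_t\Lambda_t)^\eps$ up to $O(t^{-\mu}\eps)$. So
$$
\mathbf DK=\Pi\cdot(\ln s)''\Pi+t^{-1}\Pi_{(\Lambda_t)^\eps}+O(t^{-1-\delta})
\qquad\hbox{in }\B(\H^1,\H^{-1}).
$$
We use Lemma \ref{forces}.(a), the bound \eqref{flat_bounds}, and
$t^{-\mu}\eps^{1-q/2}\le Ct^{-1/2-\delta}$. For $v,v'$ bounded in $\H^1$ they give
$$
|\<v,(\mathbf DK)v'\>|\le C\big(\Rad_t[v]+\Rad_t[v']+t^{-1-\delta}\big).
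$$

(ii) Let $|\sigma|\le1$. By \eqref{normal}, the flow changes $|y^a|$ by a bounded factor, and the
linearised flow satisfies $|\frac\d{\d\sigma}e^a|\le C|y^a|^{q-2}|e|$. Thus $\nabla\xi_\sigma(y)$ maps
vectors tangent at $y$ to bounded multiples of vectors tangent at $\xi_\sigma(y)$. Differentiate
\eqref{group}, with $(\Lambda_t)^\eps$ in place of $\Lambda_t$, along the columns of $\sqrt{M''(y)}$.
The gradient of the phase is $O(t^{1-\mu})$, so Assumption \ref{Sigma}.(ii) gives
$$
\Rad_t[\e^{i\sigma K}\psi_t]\le C\big(\Rad(t)+t^{-2\mu}\big).
$$
The same formula shows that $\e^{i\sigma K}$ is uniformly bounded on $\H^1$, the form domain of $H$.

(iii) The last fact justifies Duhamel's formula
$$
\frac\d{\d t}\<\e^{i\lambda K}\>_t=i\int_0^\lambda\d\sigma\,
\big\<\e^{i(\sigma-\lambda)K}\psi_t,(\mathbf DK)\e^{i\sigma K}\psi_t\big\>.
$$
Integrate it over the dyadic intervals, use (i) and (ii), and sum the errors $C|\lambda|2^{-j\delta}$
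caused by $K-K_t$. With Lemma \ref{K_limit} we obtain, for $|\lambda|\le1$,
\begin{equation}\label{uniform}
\big|\<S\varphi,\e^{i\lambda\T_\Sigma}S\varphi\>-\<\e^{i\lambda K_t}\>_t\big|
\le C|\lambda|\Big(t^{-\delta}+\int_t^\infty\d t'\,\Rad(t')\Big).
\end{equation}
So the difference quotients at $\lambda=0$ converge uniformly as $t\to\infty$. Therefore
$\<S\varphi,\T_\Sigma S\varphi\>$ exists and equals $\lim_{t\to\infty}\<K_t\>_t$.

(iv) By Lemma \ref{rate}.(b),
$$
|\<K_t\>_t-\theta(t)|=|\<\Lambda_t\>_t-\<\Lambda_t\>_\infty|\le Ct^{-\delta}\big(1+t\Rad(t)\big),
$$
which tends to $0$ along a sequence. So \eqref{theta} gives
$\lim_r\tau_r^+(\varphi)=\<S\varphi,\T_\Sigma S\varphi\>$. In the same way
$\lim_r\tau_r^+(\overline{S\varphi})=\<\overline\varphi,\T_\Sigma\overline\varphi\>$. Since $s$ is
even, $\e^{i\lambda\T_\Sigma}$ commutes with complex conjugation, and the last number equals
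$-\<\varphi,\T_\Sigma\varphi\>$. We conclude with \eqref{halves}.
\end{proof}

\section{Finiteness of time delay}\label{section_finite}

A plane is called {\em minimal} if it is minimal among the nonzero planes. Minimal planes correspond
to decompositions into two clusters. The {\em three-cluster threshold} $E_3$ is the least value of
$\inf\sigma(H^a)$ over the nonzero planes which are not minimal. For two bodies $E_3=+\infty$.

\begin{Theorem}\label{finite}
Under the hypotheses of Theorem \ref{time_delay}, the limit of $\tau_r(\varphi)$ is finite, and so
is given by \eqref{EW}, in each of the following cases.
\begin{enumerate}
\item[(a)] The support of $\eta$ lies in $(-\infty,E_3)$.
\item[(b)] $V=\sum_aZ_a|x^a|^{-1}$ with all $Z_a\ge0$.
\item[(c)] $H$ describes three particles in $\R^3$ with Coulomb interactions of arbitrary signs, and
$q\ge q_0$, where $q_0$ does not depend on $\varphi$.
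\end{enumerate}
\end{Theorem}

\begin{proof}
By time reversal it suffices to show that $\Rad$ is integrable on $[1,\infty)$. Let $d$ be the
distance to the union of the minimal planes. For each minimal $X_a$, choose
$\zeta_a\in C_0^\infty(X\setminus\{0\})$ equal to $1$ near $X_a\cap\mathcal O$ and supported away from
the planes which do not contain $X_a$. Assumption \ref{Sigma}.(i) gives
\begin{equation}\label{split}
\Rad(t)\le C\sum_a\|\zeta_a(y)(P_a-y_a)\psi_t\|^2
+C\big\|\one_{\mathcal O}(y)d(y)^{(q-2)/2}\Pi\psi_t\big\|^2+O(t^{-\infty}).
\end{equation}
Next, $\mathbf D(t\Pi)=-t\nabla V$. So for $\zeta\in C_0^\infty(X)$, $e\in X$, and any solution
$\phi_t$ of the Schr\"odinger equation bounded in $\H^2$,
\begin{equation}\label{source}
\frac\d{\d t}\,t\|\zeta\,e\cdot\Pi\phi_t\|\le Ct\|\zeta\,e\cdot\nabla V\|_\infty
+\|(\nabla\zeta\cdot\Pi)(e\cdot\Pi)\phi_t\|+Ct^{-1}.
\end{equation}

(a) We claim that $\e^{cd(Q)}\eta(H)$ is bounded for some $c>0$. This is trivial for two bodies. In
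general, apply the IMS formula with Graf's partition of unity \cite{Gra90} at a large scale. It shows
that, for large $R$, the spectrum of $H_R:=H+R\one_{\{d\le R\}}$ lies above the support of $\eta$.
The Helffer--Sjöstrand formula writes $\eta(H)=\eta(H)-\eta(H_R)$ as an integral of the operators
$(H_R-\lambda)^{-1}\one_{\{d\le R\}}(H-\lambda)^{-1}$, with $\lambda$ away from $\sigma(H_R)$. The
claim follows from the Combes--Thomas estimate for $H_R$.

Applied to $\psi_t$ and $H\psi_t$, the claim gives exponential decay in $d(x)$ in the $\H^2$ sense,
uniformly in $t$. So the second term in \eqref{split} is $O(t^{2-q})$. For $\zeta=\zeta_a$ and
$e\in X_a$, the right-hand side of \eqref{source} is $O(t^{-\mu})$. Hence
$\Rad(t)=O(t^{-2\mu}+t^{2-q})$.

(b) Let $D:=\half(P\cdot Q+Q\cdot P)$. Any potential homogeneous of degree $-1$ satisfies the
pseudoconformal identity
\begin{equation}\label{conformal}
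t\big(\half\Pi^2+V\big)=tH-D+\frac{Q^2}{2t}\,,\qquad
\mathbf D\Big(tH-D+\frac{Q^2}{2t}\Big)=-\half\Pi^2 .
\end{equation}
If $V\ge0$, it implies $\int_1^\infty\d t\,\|\Pi\psi_t\|^2<\infty$.

(c) Let $T$ be large, let $\eps>0$ be small, and put $\nu:=T^{-\eps}$. Using a partition of unity,
write $\psi$ as a sum of $O(1/\nu)$ vectors $\eta_0((H-E)/\nu)\psi$, with $E\in\nu\mathbb Z$ and
$\eta_0\in C_0^\infty((1,3))$. Let $\phi_t$ be the evolution of one of them. It is bounded in $\H^2$,
and $\phi_t=\eta_1(H)\phi_t$ for a cutoff $\eta_1$ of scale $\nu$ supported in $(E,E+4\nu)$. We write
$O^*(t^{-j})$ for $O(\nu^{-C_0}t^{-j})$, where $C_0$ is an absolute constant. The Fourier
representation of $\eta_0$ expresses $\phi_t$ as a rapidly convergent integral of the vectors
$\psi_{t-\sigma/\nu}$. Hence $\|\<y\>^2\phi_t\|=O^*(1)$ for $t\ge1$, and $\phi_t$ is $O(t^{-\infty})$ in
$\H^2$ outside any neighbourhood of $\mathcal O$ for $t\ge T^{1/3}$.

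(i) Put $L_t:=tE-D+Q^2/(2t)=tE-\e^{iQ^2/4t}D\e^{-iQ^2/4t}$. By \eqref{conformal},
\begin{equation}\label{L_t}
\half\Pi^2=H-E-V+t^{-1}L_t,\qquad\mathbf DL_t=E-H-\half\Pi^2\le E-H .
\end{equation}
We show, by a quantitative form of the argument of \cite{HSS99}, that
\begin{equation}\label{outgoing}
\|\one_{[\nu t,\infty)}(L_t)\phi_t\|=O^*(t^{-1}),\qquad T^{1/3}\le t\le T .
\end{equation}
Fix $t_1$ in this interval and put $l:=\nu^2t_1$. Let $h(u):=1+\tanh((u-\nu t_1)/l)$, and write
$h'=l^{-1}\jmath^2$ with $\jmath>0$. Let $\mathcal Y$ be the space with norm
$\|v\|+\|P^2v\|+\|y^2v\|$. Uniformly in $t\ge1$, the group $\e^{i\sigma L_t}$ has norm at most
$C\e^{2|\sigma|}$ on $\mathcal Y$. The iterated commutators of $H$ and $\mathbf DL_t$ with $L_t$ are
combinations of $P^2$, $D/t$, $y^2$ and $V$, so they are bounded from $\mathcal Y$ to $\H$. The
Fourier transforms of $h'$ and $\jmath$ decay like $\e^{-cl|\sigma|}$, and $l$ is large. We may
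therefore expand commutators in the Fourier representation. The first-order terms cancel by symmetry,
and we obtain in $\B(\mathcal Y,\H)$
$$
\mathbf Dh(L_t)=l^{-1}\jmath(L_t)(\mathbf DL_t)\jmath(L_t)+O(l^{-3}),\qquad
[H,\jmath(L_t)]=O(l^{-1}).
$$
Since $H$ is bounded below and $\eta_1=0$ on $(-\infty,E]$, the Helffer--Sj\"ostrand formula gives
$$
\<\jmath(L_t)\phi_t,(E-H)\jmath(L_t)\phi_t\>\le C\|[\jmath(L_t),\eta_1(H)]\phi_t\|^2=O^*(l^{-2}).
$$
So the derivative of $\<\phi_t,h(L_t)\phi_t\>$ is at most $O^*(t_1^{-3})$ on $[1,t_1]$. The initial
value is at most $C\e^{-1/\nu}+C(\nu t_1)^{-2}\|L_1\phi_1\|^2=O^*(t_1^{-2})$. This proves
\eqref{outgoing}.

(ii) From now on $T^{1/3}\le t\le T$. Let $\rho(y):=\prod_a|y^a|^2$, the product being over the three
minimal planes. On the support of $\omega$ it is comparable with $d(y)^2$. Fix an integer
$j\ge1+2/\eps$, and put
$$
\zeta_0:=\omega\rho^j,\qquad\zeta:=\zeta_0\,\chi(\nu^{-1/2}\rho),
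$$
where $0\le\chi\le1$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. For a unit vector
$e$, let $A:=\zeta\,e\cdot\Pi$ and $v:=A\phi_t$. We claim that
\begin{equation}\label{gain}
\|\Pi v\|\le C\nu^{1/2}\|v\|+O^*(t^{-1}).
\end{equation}
We estimate the terms in the first identity of \eqref{L_t}. On the support of $v$ we have
$|V|\le C(t\nu^{1/4})^{-1}\le\nu$. Next $[H,A]=O^*(t^{-1})$ in $\B(\H^2,\H)$. Commuting $\eta_1(H)$
through $A$ therefore gives $\|(H-E)v\|\le C\nu\|v\|+O^*(t^{-1})$. Finally, $A':=t^{-1}L_tA\eta(H)$ and
$[L_t,A']$ have norms $O^*(1)$, because $\zeta$ has compact support in $y$. Hence
$$
\|\one_{[2\nu t,\infty)}(L_t)A'\one_{(-\infty,\nu t)}(L_t)\|\le C(\nu t)^{-1}\|[L_t,A']\|=O^*(t^{-1}).
$$
With \eqref{outgoing} this gives $\|\one_{[2\nu t,\infty)}(L_t)t^{-1}L_tv\|=O^*(t^{-1})$, and thus
$t^{-1}\<v,L_tv\>\le3\nu\|v\|^2+O^*(t^{-2})$. This proves \eqref{gain}.

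(iii) Where $\rho\le2\nu^{1/2}$ we have $|\nabla\zeta_0|\le C\nu^{(j-1)/2}\le C/T$. Elsewhere near
$\mathcal O$ we have $|\nabla\zeta_0|\le C\nu^{-1/4}\zeta$. Also $|\zeta_0\nabla V|\le Ct^{-2}$. So by
\eqref{source} and \eqref{gain}, the function $Y(t):=t\|\zeta_0\,e\cdot\Pi\phi_t\|$ satisfies
$$
Y'\le C\nu^{1/4}t^{-1}Y+O^*(t^{-1}),\qquad Y(T^{1/3})\le CT^{1/3}.
$$
Since $\nu^{1/4}\ln T$ is bounded, Gronwall's lemma gives $Y\le CT^{1/3}$ on $[T^{1/3},T]$, provided
$C_0\eps<1/3$. Near $\mathcal O$, the support of $\nabla\zeta_a$ is at a positive distance from the
minimal planes, so $|\nabla\zeta_a|\le C\zeta$ there. For $e\in X_a$, \eqref{source} and \eqref{gain}
then give $T\|\zeta_a\,e\cdot\Pi\phi_T\|\le CT^{1/3}\ln T$.

We sum over $E$ and use \eqref{split}. If $q\ge q_0:=4j+2$, we find
$\Rad(T)^{1/2}\le CT^{\eps-2/3}\ln T$. For $\eps<1/6$ this shows that $\Rad$ is integrable.
\end{proof}

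\begin{Remark}
In cases (a) and (c) we obtained $\Rad(t)=O(t^{-1-\delta})$, and so
$\|K_t\psi_t\|^2=O(t^{1-\delta})$. Taking $t=1/|\lambda|$ in \eqref{uniform} gives
$\|(\e^{i\lambda\T_\Sigma}-1)S\varphi\|^2=O(|\lambda|^{1+\delta})$, and likewise for $\varphi$. Thus
$\varphi$ and $S\varphi$ belong to the form domain of $\T_\Sigma$, and \eqref{EW} holds with ordinary
expectation values.
\end{Remark}

\begin{Remark}
For $N\ge3$ the ball does not satisfy Assumption \ref{Sigma}, although arbitrarily small deformations
of it do, and we prove nothing about it. We also do not decide whether the value $+\infty$ in Theorem
\ref{time_delay} is attained. The integral \eqref{criterion} is sensitive to changes of velocity at
late times, so long-lived resonances of a subsystem accumulating at one of its thresholds are a
possible source of divergence.
\end{Remark}

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{root}]
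We work in a compact subset of $X\setminus\{0\}$. The matrix $A:=m''\ge0$ is of class
$C^{1,\vartheta}$ for some $\vartheta\in(0,1]$. For a unit vector $e$, Taylor's formula applied to the
nonnegative function $u:=e\cdot Ae$ gives $|\nabla u|\le Cu^{\vartheta/(1+\vartheta)}$. In an
eigenbasis of $A(y)$, with eigenvalues $\lambda_i$, polarisation then gives
$|\nabla A_{ij}|\le C(\lambda_i+\lambda_j)^{\vartheta/(1+\vartheta)}$. In this basis the entries of
$\nabla\sqrt{A+\eps}$ are $\nabla A_{ij}/(\sqrt{\lambda_i+\eps}+\sqrt{\lambda_j+\eps})$. Therefore
$$
\big\|\sqrt{A(y)}-\sqrt{A(y')}\big\|\le2\sqrt\eps+C|y-y'|\,\eps^{\vartheta/(1+\vartheta)-1/2}.
$$
The choice $\eps=|y-y'|^{1+\vartheta}$ gives the H\"older exponent $(1+\vartheta)/2>\half$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{packets}]
By time reversal it suffices to treat $W_+\varphi$. The energy condition follows from the
intertwining property. Put $I:=\sum_{X_a\not\supset X_b}\Vl_a$, and look for an approximate solution
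$$
\Psi(t,x)=(it)^{-d_b/2}\e^{i|x_b|^2/2t-itE_\beta-i\Phi_b(t,p)}u(t,p,x^b),\qquad p=x_b/t .
$$
Leaving aside the singular potentials between clusters, the Schr\"odinger equation reads
$(i\partial_t-H^b+E_\beta-R)u=0$, where
$$
R:=\frac1{2t^2}(-i\nabla_p-\nabla_p\Phi_b)^2+I(tp+x^b)-I(tp).
$$
Let $\mathcal F^\sigma$ be the space of smooth functions of $(t,p)$, supported where
$p\in\mathop{\rm supp}\widehat\varphi_\beta$, such that
$\<x^b\>^l\partial_t^j\partial_p^\alpha u=O(t^{-\sigma-j})$ in $\H^2(X^b)$ for all $l,j,\alpha$. Then
$R$ maps $\mathcal F^\sigma$ into $\mathcal F^{\sigma+2\mu}$. Let $\mathsf P$ be the eigenprojection of
$H^b$ at $E_\beta$. By the Combes--Thomas estimate, $\mathsf P$ and the reduced resolvent preserve
$\mathcal F^\sigma$.

The function $\widehat\varphi_\beta\chi_\beta$ solves the equation with an error in
$\mathcal F^{2\mu}$. Given an error $\mathsf e\in\mathcal F^\sigma$ with $\sigma>1$, add to $u$ the
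correction
$$
-i\int_t^\infty\d t'\,\mathsf P\mathsf e+(H^b-E_\beta)^{-1}(1-\mathsf P)\mathsf e
\ \in\mathcal F^{\sigma-1}.
$$
The new error lies in $\mathcal F^{\sigma+2\mu-1}$. The singular potentials left aside are supported
where $|x^b|\ge ct$ for large $t$, so they contribute $O(t^{-\infty})$. Given $l$, finitely many steps
thus yield $\|\<Q\>^l(i\partial_t-H)\Psi\|=O(t^{-l-2})$. By \eqref{asymptotics},
$$
W_+\varphi=\eta(H)\e^{iH}\Psi(1)-i\int_1^\infty\d t\,\e^{itH}\eta(H)(i\partial_t-H)\Psi(t),
$$
and \eqref{weights} shows that $\<Q\>^lW_+\varphi\in\H$.
\end{proof}

\end{document}
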